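\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mthm}{Main Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\CT}{\mathcal T}
\newcommand{\CB}{\mathcal B}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\gdim}{\underline{gd}}

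\begin{document}

\title{Geometric dimension and covolume of non-uniform lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an irreducible non-uniform arithmetic lattice of covolume $v$ has a simplicial classifying space for proper actions whose dimension is the virtual cohomological dimension and which has at most $Cv(\log(2+v))^{C}$ orbits of simplices. The constant $C$ depends only on the symmetric space. In rational rank at most two, and for type-preserving lattices of rational type $A$, we remove the logarithm and also bound the degrees of the vertices.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{model for $\underline E\Gamma$}, where $\Gamma$ is a discrete group, is a $\Gamma$-CW-complex with finite stabilizers in which every finite subgroup has contractible fixed point set. The least dimension of a model is the proper geometric dimension $\gdim(\Gamma)$. For virtually torsion-free groups it is at least the virtual cohomological dimension $\vcd(\Gamma)$. Aramayona, Degrijse, Mart\'inez-P\'erez and Souto \cite{ADMS} proved that $\gdim(\Gamma)=\vcd(\Gamma)$ for lattices in classical simple Lie groups. Lacoste \cite{Lacoste} extended this to all lattices in the isometry group of a symmetric space $S$ of non-compact type. Both proofs are cohomological. They show that a cocompact model of minimal dimension exists, and they give no bound on its size.

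If the dimension is left free, the size is governed by the volume. Gelander \cite{Gelander} showed that a non-compact arithmetic manifold $\Gamma\bs S$ is homotopy equivalent to a simplicial complex of bounded degree with $O(\vol(\Gamma\bs S))$ vertices. Fr\k{a}czyk, Hurtado and Raimbault \cite{FHR} proved the same for compact arithmetic manifolds, and Senska \cite{Senska} has related results for hyperbolic orbifolds. These constructions do not produce complexes of minimal dimension.

Here we control dimension and size together. A model is \emph{simplicial} if it is a simplicial complex on which $\Gamma$ acts simplicially, with each simplex fixed pointwise by its stabilizer.

\begin{mthm}
For every symmetric space $S$ of non-compact type there is a constant $C$ with the following property. Let $\Gamma\subset\Isom(S)$ be an irreducible non-uniform arithmetic lattice of rational rank $q$, and let $v=\vol(\Gamma\bs S)$.
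\begin{enumerate}
\item There is a simplicial model for $\underline E\Gamma$ of dimension $\vcd(\Gamma)$ with at most
$$C\,v\,\bigl(\log(2+v)\bigr)^{q(q+1)/2}$$
orbits of simplices.
\item Suppose that $q\le2$, or that the rational Tits building has type $A_q$ and $\Gamma$ preserves the types of its vertices. Then there is a simplicial model of dimension $\vcd(\Gamma)$ with at most $Cv$ orbits of simplices, in which each vertex lies in at most $C$ simplices.
\end{enumerate}
\end{mthm}

Torsion is allowed, and arithmeticity is automatic in higher rank by Margulis's theorem. The equality $\gdim=\vcd$ is elementary for uniform lattices and in real rank one \cite[Section 2.5]{ADMS}. The Main Theorem applies to all the remaining lattices of \cite{ADMS}, since these act on $S$ with finite kernel. Part (2) covers every non-uniform lattice in a simple group of real rank two, as well as the groups $\mathrm{SL}(k,\mathcal O)$ over rings of integers $\mathcal O$. The constant is the same for all lattices acting on $S$, and these usually fall into infinitely many commensurability classes.

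Linear growth is the best one can hope for. If $\Isom(S)$ has a compact Cartan subgroup, the Euler characteristic of $\Gamma$ is a fixed non-zero multiple of $v$ \cite{Harder}, so every model has at least $cv$ orbits of cells. For such $S$, part (2) is optimal up to a constant and part (1) up to the logarithmic factor. We have not been able to remove this factor outside the cases in (2).

\begin{cor}\label{cor}
If $\Gamma$ is as in the Main Theorem and torsion-free, then $\Gamma\bs S$ is homotopy equivalent to a simplicial complex of dimension $\dim S-q$ with at most $Cv(\log(2+v))^{q(q+1)/2}$ simplices. In the cases of part (2), the complex can be chosen with at most $Cv$ vertices, each of degree at most $C$.
\end{cor}

The proof goes as follows. In Section \ref{sec:prelim} we triangulate a thick part $M$ of $S$ with $O(v)$ orbits of simplices. The simplices of dimension greater than $\vcd(\Gamma)$ then have to be cancelled. The cell trading of Wall \cite{Wall}, used in \cite[Section 9]{ADMS}, does this given a chain contraction in high degrees, and the new attaching maps are as complicated as that contraction. So we need a contraction over $\Z\Gamma$ which is small, uniformly in $\Gamma$. Section \ref{sec:fix} deals with the singular set. In Section \ref{sec:tools} we show that a contraction computed by a short recursion yields a small model, and we construct homotopies by coning towards the Tits building. Section \ref{sec:linear} treats the cases of part (2). In Section \ref{sec:heights} we bound the heights of the relevant parabolic subalgebras polynomially in $v$, which gives an isoperimetric inequality with polylogarithmic constant. The proof is completed in Section \ref{sec:proof}. It does not use the equality $\gdim(\Gamma)=\vcd(\Gamma)$.

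\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric spaces}
Let $\fg$ be a real semisimple Lie algebra without compact ideals and let $G=\Aut(\fg)$. We identify $S$ with the set of Cartan involutions $\theta_x$ of $\fg$, with the metric given by the Killing form $B$, so that $G=\Isom(S)$. Other normalizations only affect the constants. Put $m=\dim\fg$ and $n=\dim S$. A quantity is called \emph{bounded} if it is bounded in terms of $\fg$ alone. The letters $C$ and $c$ denote positive constants which depend only on $\fg$ and may change from line to line.

For $x\in S$ let $\fs_x$ be the $(-1)$-eigenspace of $\theta_x$, and let $\|X\|_x^2=-B(X,\theta_xX)$. Then $\|X\|_x$ is the Hilbert--Schmidt norm of $\ad X$, so $\|[X,Y]\|_x$ and $|B(X,Y)|$ are at most $\|X\|_x\|Y\|_x$. We use the same notation on exterior powers. If $w=\sum w_\lambda$ is the decomposition into eigenvectors of $H\in\fs_x$, then
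\begin{equation}\label{eq:norm}
\|w\|^2_{\exp(tH)x}=\sum_\lambda e^{-2t\lambda}\|w_\lambda\|_x^2 .
\end{equation}
Thus $x\mapsto\log\|w\|_x$ is convex and $C$-Lipschitz.

Let $\fp$ be a proper parabolic subalgebra with nilradical $\fn_\fp$. Let $H_\fp(x)\in\fs_x$ be the element of the Levi factor $\fp\cap\theta_x\fp$ which is $B$-dual to the character $\tr(\ad(\cdot)|\fn_\fp)$. Its eigenvalues are non-negative on $\fp$ and at least $c$ on $\fn_\fp$. If $\fp_1,\dots,\fp_j$ contain a common minimal parabolic subalgebra, then the $H_{\fp_i}(x)$ lie in one closed Weyl chamber. For $t=(t_i)$ with $t_i\ge0$ we set
$$\kappa_x(t)=\exp\Bigl(\sum t_iH_{\fp_i}(x)\Bigr)x .$$
Asymptotic rays do not diverge, so
\begin{equation}\label{eq:lip}
d(\kappa_x(t),\kappa_y(t'))\le d(x,y)+C|t-t'| .
\end{equation}
By \eqref{eq:norm} we also have
\begin{equation}\label{eq:contract}
\|X\|_{\kappa_x(t)}\le\|X\|_x\ \text{ for }X\in\textstyle\bigcap_i\fp_i,
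\qquad
\|X\|_{\kappa_x(t)}\le e^{-ct_i}\|X\|_x\ \text{ for }X\in\fn_{\fp_i}.
\end{equation}

\subsection{Arithmetic groups}
From now on $\Gamma\subset G$ is as in the Main Theorem. Then $\fg$ has a $\Q$-simple rational form $\fg_\Q$ of rank $q\ge1$, and $\Gamma$ has finite index in the stabilizer of a $\Z$-lattice $L\subset\fg_\Q$; see \cite[Chapter 5]{Witte}. Every simple ideal of $\fg$ has real rank at least $q$. By Borel and Serre \cite{BS},
$$d:=\vcd(\Gamma)=n-q .$$
If $q\ge2$ then $d\ge3$. We write $\CT$ for the rational Tits building. Its simplices are the proper rational parabolic subalgebras, and it has dimension $q-1$. We refer to \cite{BT} for the structure theory over $\Q$.

The set $\Lambda=\{X\in\fg_\Q:[X,L]\subset L\}$ is a $\Gamma$-invariant lattice in $\fg$, closed under brackets. Put
$$u(x)=\min\{\|X\|_x:0\ne X\in\Lambda\}.$$
For a simplex $\fp$ of $\CT$, let $w_\fp$ generate the top exterior power of $\Lambda\cap\fn_\fp$. Fix $\eps<1/(2m)$, depending only on $m$, such that an integer $m\times m$ matrix whose eigenvalues have modulus at most $2\eps$ is nilpotent.

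\begin{lem}\label{lem:short}
Let $x\in S$.
\begin{enumerate}
\item The vectors $X\in\Lambda$ with $\|X\|_x\le2\eps$ lie in the nilradical of one minimal parabolic subalgebra of $\fg$.
\item If $u(x)\ge\eta$, the number of $\gamma\in\Gamma$ with $d(x,\gamma x)\le R$ is bounded in terms of $\fg$, $\eta$ and $R$.
\item If $\fp$ minimizes $\|w_\fp\|_x$ among the simplices of $\CT$ of its type, then $\fp$ contains every $X\in\Lambda$ with $\|X\|_x\le\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A $k$-fold bracket of such vectors lies in $\Lambda$ and has norm at most $(2\eps)^k$. So it is nilpotent, and it vanishes for large $k$. By Lie's theorem the algebra they generate consists of nilpotent elements, which gives the claim.

(2) If $\gamma-1$ has operator norm at most $\eps$ at $x$, then $\gamma$ is unipotent. Hence $\gamma=\exp\ad X$ with $m!X\in\Lambda$ and $\|X\|_x\le C\|\gamma-1\|$. So $\|\gamma-1\|\ge\min(\eps,c\eta)$ for all $\gamma\ne1$, and the claim follows by packing.

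(3) The element $X$ acts on the relevant exterior power as a nilpotent derivation of norm less than $1$, and it preserves the integral vectors. Let $k$ be maximal with $X^kw_\fp\neq0$. The line through $X^kw_\fp$ is the limit of the lines through $\exp(tX)w_\fp$. Flag varieties are compact, so $X^kw_\fp$ is a non-zero integer multiple of $w_{\fp'}$ for a rational $\fp'$ of the same type. Minimality forces $k=0$. Thus $X$ normalizes $\fn_\fp$, that is, $X\in\fp$.
\end{proof}

\subsection{The thick part}
Let $M=\{x\in S:u(x)\ge\eps\}$. We retract $S$ onto $M$ by lengthening short vectors, in the spirit of \cite{Gelander}. Take $\fp$ as in Lemma \ref{lem:short}(1). In the direction $-H_\fp(x)$, the function $\log\|X\|$ increases at rate at least $c$ for each non-zero $X\in\Lambda$ with $\|X\|_x\le2\eps$. A partition of unity gives a smooth $\Gamma$-invariant vector field of bounded length with the same property for $\|X\|_x\le\eps$. Following it until it reaches $M$ defines an equivariant strong deformation retraction $\rho:S\to M$ with
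\begin{equation}\label{eq:rho}
d(x,\rho(x))\le C\log(\eps/u(x))\qquad(x\notin M).
\end{equation}
In particular every finite subgroup of $\Gamma$ has contractible fixed point set in $M$. Composing geodesic contractions with $\rho$ shows that $M$ is \emph{uniformly contractible}: for $x\in M$, the part of $M$ within distance $R$ of $x$ contracts inside the part within distance $CR$.

\begin{prop}\label{prop:tri}
There is a $\Gamma$-invariant triangulation of $S$ in which $M$ is a subcomplex, stabilizers fix their simplices pointwise, and simplices have bounded diameter. It can be chosen so that, if $u(x)\ge\eta$, the number of simplices meeting the unit ball about $x$ is bounded in terms of $\fg$ and $\eta$. The complex $M$ then has bounded degree and at most $Cv$ orbits of simplices.
\end{prop}

\begin{proof}
The complexity of a semialgebraic set or map refers to the number of variables and to the number and degrees of the polynomials describing it. Semialgebraic triangulation and Hardt's triviality theorem \cite[Chapter 9]{BCR} have output of complexity bounded in terms of that of the input. To see this, apply Hardt's theorem to the family of all inputs of a given complexity.

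The space $S$ is semialgebraic in $\operatorname{End}(\fg)$, on which $G$ acts linearly. The functions $\|X\|_x^2$ and $\psi_z(x)=\tr(\theta_x\theta_z)$ are linear in $\theta_x$, and $\psi_z$ is proper. Fix $a$ such that $Q_z=\{\psi_z\le a\}$ contains the unit ball about $z$. Choose points $z_j$ representing a maximal $1$-separated subset of $\Gamma\bs S$. The images $\bar Q_j$ of $Q_j=Q_{z_j}$ form a locally finite cover. In the next two paragraphs, bounds concerning $Q_j$ may depend on a lower bound for $u(z_j)$.

By Lemma \ref{lem:short}(2) and packing, $Q_j$ meets boundedly many translates $\gamma Q_i$. Only boundedly many vectors of $\Lambda$ have norm at most $\eps$ somewhere on $Q_j$, so $M\cap Q_j$ has bounded complexity. For $x\in Q_j$ consider the non-zero measure which puts, for each $\gamma\in\Gamma$, mass $\max(0,a+1-\psi_{z_j}(\gamma x))$ at $\gamma x$. Its support has at most $N$ points, with $N$ bounded, so its moments of order at most $2N$ determine the orbit of $x$. These moments identify $\bar Q_j$ with a compact semialgebraic set. This set, the map $Q_j\to\bar Q_j$ and the transition maps all have bounded complexity.

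Group the indices into shells according to the integer part of $\max(0,\log(1/u(z_j)))$. Colour each shell with boundedly many colours so that intersecting sets $\bar Q_j$ have different colours. We treat the indices in order of shell, and within a shell in order of colour. At step $j$, triangulate $\bar Q_j$ compatibly with:
\begin{itemize}
\item the sets $\bar Q_i\cap\bar Q_j$ and the image of $M$,
\item the partition by order of the stabilizer,
\item a partition over whose pieces $Q_j\to\bar Q_j$ has continuous sections,
\item the open cells already constructed that lie in $\bar Q_j$.
\end{itemize}
Replace these old cells by the new open simplices. All other old open cells are disjoint from $\bar Q_j$, so we have a regular CW-complex at every stage. The complexity at step $j$ is bounded, by induction on shells and colours. The process stabilizes locally and makes $\Gamma\bs S$ a regular CW-complex with boundedly many cells in each $\bar Q_j$.

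The preimage of an open cell is a disjoint union of translates of a section contained in some $Q_j$. Each section extends continuously to the closed cell, because the action is proper and the open cell is locally connected at its boundary points. So the cell structure lifts to $S$, and its barycentric subdivision is the required triangulation. Finally, by Lemma \ref{lem:short}(2), a ball of radius $1/2$ near $M$ has image of volume at least $c$ in $\Gamma\bs S$. Hence at most $Cv$ of the $Q_j$ meet $M$.
\end{proof}

We fix this triangulation. Thus $M$ is a simplicial model for $\underline E\Gamma$.

\section{Fixed point sets}\label{sec:fix}

A simplex is \emph{singular} if its stabilizer is non-trivial. We need to know that the singular set does not obstruct reducing the dimension. We use the following theorem of Berndt and Olmos \cite{BO1,BO2}: \emph{in an irreducible symmetric space of non-compact type and rank $r\ge2$, every proper totally geodesic submanifold has codimension at least $r$, and equality can occur only for the spaces of $\mathfrak{sl}(r+1,\R)$ and $\mathfrak{so}(r,s)$, $s\ge r$.} The computations for these two families extend those in \cite[Sections 7 and 8]{ADMS}.

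\begin{lem}\label{lem:fix}
Suppose that $q\ge2$, and let $\gamma\in\Gamma$ have prime order. Then $\dim S^\gamma\le d$. If equality holds, then either
\begin{enumerate}
\item[(a)] $\fg\cong\mathfrak{sl}(q+1,\R)$ and $\gamma$ is conjugation by a reflection, or
\item[(b)] $\fg\cong\mathfrak{so}(q,s)$ with $s\ge\max(q,3)$, and $\fg^\gamma\cong\mathfrak{so}(q,s-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The largest ideal of $\fg$ inside $\fg^\gamma$ is rational, hence zero. So each $\gamma$-orbit of irreducible factors of $S$ contributes at least $q$ to the codimension of $S^\gamma$, and an orbit with several factors contributes more. This proves the inequality. In case of equality, $\fg$ is simple of real rank $q$ and belongs to one of the two families. We examine the action of $\gamma$ on the tangent space at a fixed point.

Let $\fg=\mathfrak{sl}(N,\R)$ with $N=q+1$. Then $\gamma$ acts on traceless symmetric matrices by $Z\mapsto\pm AZA^{-1}$, with $A$ orthogonal. Take the plus sign first. If $\R^N$ splits into sums of isotypic components of $A$ of dimensions $a,b\ge1$, the codimension is at least $ab\ge q$. It equals $q$ only if $\pm A$ is a reflection. If $A$ is isotypic and not scalar, then $N=2k$ and the codimension is $k^2+k>q$. With the minus sign, $\gamma$ is an involution and $A^2=\pm1$. If $A^2=1$, the fixed space has dimension at most $N^2/4<d$. If $A^2=-1$ and $N=2k$, it has dimension $k^2+k$. This equals $d$ only for $k=2$, which is the pair $\mathfrak{so}(3,2)\subset\mathfrak{so}(3,3)$.

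Let $\fg=\mathfrak{so}(q,s)$ with $(q,s)\ne(3,3)$. The tangent space consists of $q\times s$ matrices. Suppose that $\gamma$ acts by $Z\mapsto AZA'^{-1}$ with $A,A'$ orthogonal. The codimension is $\sum_\lambda a_\lambda(s-a'_\lambda)$, where $a_\lambda$ and $a'_\lambda$ are the multiplicities of the complex eigenvalue $\lambda$. This equals $q$ only if one of the two matrices is scalar and the other is plus or minus a reflection, and then we are in case (b). There are two other possibilities for $\gamma$. If $q=s\ge4$, it may be an involution $Z\mapsto AZ^tA'^{-1}$. Its trace is then at most $q$, so the codimension is at least $(q^2-q)/2>q$. If $q=s=4$, it may be a triality automorphism of order three. Then $\fg^\gamma$ has absolute type $G_2$ or $A_2$, so $\dim S^\gamma\le8<d$.
\end{proof}

\begin{prop}\label{prop:sing}
Suppose that $q\ge2$. Singular simplices have dimension at most $d$. Every singular $d$-simplex of $M$ begins a sequence of singular $d$-simplices of $S$ with two properties: the last one is not contained in $M$, and any two consecutive ones share a $(d-1)$-face that lies in no other singular $d$-simplex.
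\end{prop}

\begin{proof}
The first claim follows from Lemma \ref{lem:fix}. Let $Y=S^\gamma$ have dimension $d$. Call $Y\cap S^{\gamma'}$, with $\gamma'\in\Gamma$, a \emph{wall} if it is a hypersurface in $Y$. Subcomplexes of codimension two do not disconnect open subsets of a manifold. So it suffices to show that no component of the complement of the walls in $Y$ is contained in $M$.

In case (a) the form $\fg_\Q$ is split. The two eigenspaces of the reflection have different dimensions, so they are rational. We have $Y=\R\times Y_1$, where $Y_1$ is the symmetric space of $\mathfrak{sl}(q,\R)$. Each direction along $\R$ contracts the nilradical of the stabilizer of one of the eigenspaces. Hence $u\to0$ at both ends of every line $\R\times\{y\}$. A totally geodesic hypersurface of $Y$ has the form $\R\times W$ or $\{t\}\times Y_1$. An element defining a wall of the second kind centralizes $\mathfrak{sl}(q,\R)$, so it preserves $Y$ and reflects the factor $\R$. Two such walls would give an element of $\Gamma$ translating along $\R$, which is impossible because $u$ is invariant. So from any point off the walls, one of the two half-lines leaves $M$ without meeting a wall.

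In case (b) there are no walls. If $(q,s)\ne(2,3)$, this is because $Y$ is irreducible of rank at least two. If $(q,s)=(2,3)$, the tangent space of $Y$ consists of the $2\times3$ matrices with zero last column. Any hyperplane in it contains a matrix of rank two. If $(A,A')$ fixes the hyperplane, then $A'$ preserves the kernel of this matrix. So $(A,A')$ preserves the tangent space of $Y$ and acts on it as a tensor product of two orthogonal $2\times2$ matrices. This has determinant one and fixes a hyperplane, so it is the identity.

It remains to see that $Y\not\subset M$ in case (b). Let $\fa$ be the Lie algebra of a maximal $\Q$-split torus in a chamber $\fp$ of $\CT$. Then $\fa+\fn_\fp$ has dimension $qs$, which exceeds the codimension $q+s-1$ of $\fg^\gamma$. So the semisimple algebra $\fg^\gamma$ contains a non-zero rational element with rational eigenvalues. It therefore contains a non-zero nilpotent $X\in\Lambda$. By the Jacobson--Morozov theorem, the infimum of $\|X\|$ on $Y$ is zero.
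\end{proof}

\section{Cohomological tools}\label{sec:tools}

For a subcomplex $K\subset S$, let $D_k(K)$ be the group of finitely supported simplicial $(n-k)$-cochains. It has the oriented $(n-k)$-simplices as a basis. We regard the coboundary as a differential $\delta:D_k\to D_{k-1}$ and speak of chains and cycles accordingly. The \emph{support} of $z$ is the union of the closed simplices occurring in $z$, and $|z|$ is its $\ell^1$-norm.

Since $S\cong\R^n$, the complex $D_*(S)$ is a resolution of $\Z$. We will use a local form of this fact.

\begin{lem}\label{lem:local}
A cycle $z$ of the augmented complex $D_*(S)$ that is supported within distance $R$ of $x$ equals $\delta w$ for some $w$ supported within distance $R+C$ of $x$. If $u(x)\ge\eta$, we can arrange that $|w|/|z|$ is bounded in terms of $\fg$, $R$ and $\eta$.
\end{lem}

\begin{proof}
The cochains on an open union of open simplices compute its compactly supported cohomology. There are two such unions, of the allowed size and both carrying $z$, with an open metric ball between them. A ball has the compactly supported cohomology of $\R^n$, which gives $w$. The norm bound holds because, by Proposition \ref{prop:tri}, only finitely many integer matrices occur.
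\end{proof}

\subsection{From contractions to models}
Suppose that $q\ge2$. By Proposition \ref{prop:sing}, $D_k(M)$ is a free $\Z\Gamma$-module for $k<q$. A \emph{contraction} is a family of $\Z\Gamma$-linear maps $h:D_k(M)\to D_{k+1}(M)$, for $0\le k<q$, with $\delta h+h\delta=1$ in these degrees.

A \emph{recursion} of length $N$ is a sequence of chains $c_1,\dots,c_N$ in $D_*(M)$ together with vertices $x_1,\dots,x_N$ of $M$, subject to the following condition. Each $c_i$ is a sum of boundedly many terms $\pm e$ and $\pm\gamma c_j$, where $e$ is a simplex, $j<i$, $\gamma\in\Gamma$, and both $e$ and $\gamma x_j$ are at bounded distance from $x_i$.

The recursion \emph{computes} $h$ if each orbit of simplices of $M$ of dimension greater than $d$ contains a simplex $e$ with $h(e)=\pm c_i$, for some $i$ such that $x_i$ is at bounded distance from $e$. It is \emph{sparse} if each orbit of vertices contains $x_i$ for boundedly many $i$. A sparse recursion has length at most $Cv$.

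\begin{prop}\label{prop:model}
Suppose that $q\ge2$ and that a contraction is computed by a recursion of length $N$. Then there is a simplicial model for $\underline E\Gamma$ of dimension $d$ with at most $C(v+N)$ orbits of simplices. If the recursion is sparse, the model has bounded degree.
\end{prop}

\begin{proof}
\emph{Step 1: removing singular simplices.} For one singular $d$-simplex $\sigma$ of $M$ in each orbit, we define a chain $\hat\sigma$ with no singular terms and with $\delta\hat\sigma=\delta\sigma$. We use induction on the length of a shortest sequence as in Proposition \ref{prop:sing}. Let $\tau$ be the first face crossed. For a suitable sign, $\sigma\pm\delta\tau$ has at most one singular term, namely the next simplex of the sequence. Write this term as $\pm\gamma\sigma'$, with $\sigma'$ a chosen representative, and replace it by $\pm\gamma\hat\sigma'$. The result is $\hat\sigma$.

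The chains $\hat\sigma$ form a sparse recursion. Put it in front of the given one, and in the latter replace each singular term $\pm\gamma\sigma$ by $\pm\gamma\hat\sigma$. The values of $h$ change only by cycles in $D_q(M)$, so we still have a contraction. We may therefore assume that no singular simplex occurs in the values of $h$.

\emph{Step 2: folding.} Let $Y$ be the union of the $(d-1)$-skeleton of $M$ and its singular simplices. It is $(d-2)$-connected, and so simply connected. The modules $C_j=C_j(M,Y)$ are free and vanish for $j<d$. The transpose $s$ of $h$ satisfies $\partial s+s\partial=1$ on $C_j$ for $j>d$. Hence the reduced homology of $Y$ is concentrated in degree $d-1$, where it is
$$H_d(M,Y)=C_d/\partial C_{d+1}.$$

Put $C_+=C_d\oplus C_{d+2}\oplus\cdots$ and $C_-=C_{d+1}\oplus C_{d+3}\oplus\cdots$. Let $\Psi:C_+\to C_-$ and $\Psi':C_-\to C_+$ both be given by $\partial+s$. The map $\Psi\Psi'=1+s^2$ is invertible, so $\Psi$ is onto and $C_+=\ker\Psi\oplus\Psi'C_-$. Likewise $\Psi'\Psi=1+s^2$ is invertible on $C_{d+2}\oplus C_{d+4}\oplus\cdots$. It follows that $\Psi'C_-=\partial C_{d+1}\oplus C_{d+2}\oplus C_{d+4}\oplus\cdots$. So the projection $\ker\Psi\to H_d(M,Y)$ is an isomorphism.

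\emph{Step 3: auxiliary variables.} Let $F$ be the free $\Z\Gamma$-module of rank $N$, and let $\mathbf c:F\to D_*(M)$ send the $i$-th generator to $c_i$. The recursion reads $\mathbf c=J+\mathbf cU$, where $J:F\to D_*(M)$ records the terms $\pm e$ and $U:F\to F$ is strictly triangular. Thus $h=J(1-U)^{-1}O$, where $O$ selects the outputs. Define
$$\widetilde\Psi:C_+\oplus F\to C_-\oplus F,\qquad
\widetilde\Psi(a,y)=\bigl(\partial a+(O^ty)_-,\ (1-U^t)y-J^ta\bigr).$$
Here $(\cdot)_-$ is the component in $C_-$. Eliminating $y$ shows that $\widetilde\Psi$ is onto and that its kernel projects isomorphically to $\ker\Psi$.

Give each $\Z$-basis element of $C_\pm$ and $F$ a position, equivariantly: a vertex of the simplex, or the appropriate translate of $x_i$. Non-zero entries of $\widetilde\Psi$ join positions at bounded distance. By uniform contractibility, these positions are joined by edge paths of bounded length in $Y$. The $\ell^1$-norms of the columns of $\widetilde\Psi$, one from each orbit, add up to at most $C(v+N)$. In the sparse case each of them is bounded.

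\emph{Step 4: attaching cells.} For each $\Z$-basis element of $C_-\oplus F$, wedge the boundary of a $d$-simplex onto $Y$ at its position. For each $\Z\Gamma$-basis element $b$ of $C_+\oplus F$, attach a free orbit of $d$-cells. The attaching class is the combination $\widetilde\Psi(b)$ of the new spheres, plus the boundary of the simplex $b$ if $b\in C_d$. Call the result $X$.

The space $X$ is simply connected. The homology of $(X,Y)$ is $\ker\widetilde\Psi$, in degree $d$, and by Steps 2 and 3 it maps isomorphically to $H_{d-1}(Y)$. So $X$ is contractible. Non-trivial subgroups have the same fixed point sets in $X$ as in $M$. Hence $X$ is a model for $\underline E\Gamma$, of dimension $d$.

The attaching class of $b$ is a sum of at most $1+|\widetilde\Psi(b)|$ classes, each represented by a based simplicial map from a sphere of bounded size. Placing these maps in a row represents the sum by a simplicial map from a sphere with at most $C(1+|\widetilde\Psi(b)|)$ simplices. In place of the cell, attach the simplicial mapping cylinder of this map and the cone on its domain. The resulting simplicial model has the asserted bounds.
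\end{proof}

\subsection{Coning towards the building}
Let $\CB_k$ be the free abelian group on $S^{k+1}$, with the usual boundary. Let $\phi:\CB_k\to C_k(\CT)$, for $k<q$, be an augmentation-preserving chain map. We do not ask that it be equivariant. Call $\phi$ \emph{admissible} if it satisfies two conditions:
\begin{itemize}
\item $|\phi(\sigma)|$ is bounded for all tuples $\sigma$;
\item if $X\in\Lambda$ has norm at most $\eps$ at every entry of $\sigma$, then $X$ lies in every parabolic subalgebra occurring in $\phi(\sigma)$.
\end{itemize}

For a simplex $\tau$ of $\CT$ and an integer $T\ge1$, let $[0,T]^\tau$ be the cube with coordinates indexed by the vertices of $\tau$. Given $R_0$ and a simplex $e$ of $M$, let $\Cone_T(e)$ be the set of points $\kappa_x(t)$ where $t\in[0,T]^\tau$, the simplex $\tau$ occurs in $\phi(\sigma)$, and $x$ and the entries of $\sigma$ are within $R_0$ of $e$. Let $\Top_T(e)$ be the subset obtained from those $t$ with $\max t_i=T$.

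\begin{lem}\label{lem:cone}
There is a constant $R_0$ such that, for every admissible $\phi$ and every $T$, there are $\Z$-linear maps $H:D_k(M)\to D_{k+1}(M)$ and $E:D_k(M)\to D_k(M)$, for $k<q$, with
$$\delta H+H\delta=1-E .$$
For each simplex $e\in D_k(M)$, the chains $He$ and $Ee$ have norm at most $CT^{k+1}$. They are supported within $R_0$ of $\Cone_T(e)$ and $\Top_T(e)$, respectively.
\end{lem}

\begin{proof}
By induction on the degree we construct augmentation-preserving chain maps $\alpha:D_*(S)\to\CB_*$ and $\beta:\CB_*\to D_*(S)$, and a homotopy $H_0$ with $\delta H_0+H_0\delta=1-\beta\alpha$. For $\alpha(e)$, cone off $\alpha(\delta e)$ from a point of $e$. For $\beta$ and $H_0$, use Lemma \ref{lem:local}. On simplices, and on tuples of bounded diameter, these maps move supports a bounded distance everywhere in $S$. They have bounded norm at bounded distance from $M$.

Glue the cubes $[0,T]^\tau$ along their coordinate faces, and give them the standard triangulation with integer vertices. Let $I\tau$ be the fundamental chain of the cube, and $I'\tau$ the part of its boundary where $\max t_i=T$. With suitable orientations, $\partial I\tau=I'\tau-I\partial\tau$. For a vertex $\tau$, the last term is the origin. Define
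$$P(x_0,\dots,x_k)=\sum_{i=0}^k(-1)^i\,\kappa\bigl((x_0,\dots,x_i)\times I\phi(x_i,\dots,x_k)\bigr).$$
Here $\times$ is the shuffle product, and $\kappa$ sends each vertex $(x,t)$ to $\kappa_x(t)$. Define $P'$ by the same formula, with $I'$ in place of $I$ and without the signs. The Alexander--Whitney and shuffle maps are chain maps, so $\partial P+P\partial=P'-1$. If $\sigma\in\CB_k$ is a tuple of bounded diameter, then by \eqref{eq:lip} both $P\sigma$ and $P'\sigma$ consist of at most $CT^{k+1}$ tuples of bounded diameter.

Put $H_1=H_0-\beta P\alpha$ and $E_1=\beta P'\alpha$. Then $\delta H_1+H_1\delta=1-E_1$ on $D_k(S)$ for $k<q$.

Let $M'$ be the smallest subcomplex containing $\{u\ge\eps'\}$, for a small constant $\eps'<\eps$. Suppose that $e\not\subset M'$. Then some non-zero $X\in\Lambda$ has norm at most $C\eps'\le\eps$ at all the points occurring in $\alpha(e)$. By admissibility and \eqref{eq:contract}, the same bound holds at all the points occurring in $P\alpha(e)$ and $P'\alpha(e)$. So for $\eps'$ small enough, independently of $T$, both $H_1e$ and $E_1e$ restrict to zero on $M$. Thus $H_1$ and $E_1$ induce maps $D_*(M')\to D_*(M)$. Only tuples near $M$ contribute to these maps, so they satisfy the norm bound.

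Finally, uniform contractibility gives, skeleton by skeleton, a chain retraction $C_*(M')\to C_*(M)$ that moves supports a bounded distance. It has bounded norm, as in Lemma \ref{lem:local}. Its transpose $r:D_*(M)\to D_*(M')$ is a right inverse of restriction, with bounds of the same kind. Take $H=H_1r$ and $E=E_1r$.
\end{proof}

\section{Linear cases}\label{sec:linear}

Given a type of simplices of $\CT$ which is preserved by $\Gamma$, set
\begin{equation}\label{eq:f}
f(x)=\min_\fp\,\log\|w_\fp\|_x ,
\end{equation}
where $\fp$ runs over that type. The function $f$ is $\Gamma$-invariant and $C$-Lipschitz. For a chain $z$, let $f(z)$ be the maximum of $f$ on its support. It takes finitely many values on the simplices of $M$, so we can use it for induction.

\subsection{Rational rank one}
Here it is enough to collapse.

\begin{lem}\label{lem:one}
The complex $M$ collapses equivariantly onto a subcomplex of dimension at most $n-1$.
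\end{lem}

\begin{proof}
The depth of an $n$-simplex is the least number of $(n-1)$-faces that one must cross to reach an $n$-simplex not contained in $M$. The $n$-simplices have trivial stabilizers. So for each one in $M$ we can choose, equivariantly, a face shared with a simplex of smaller depth. Distinct simplices get distinct faces. Collapse through these faces in order of increasing depth.
\end{proof}

\subsection{Rational rank two}
In higher rank, two horoballs which meet do so along a ray. A related phenomenon underlies the work of Fr\k{a}czyk, Mellick and Wilkens \cite{FMW} on rank gradient. We use it to slide short chains out of $M$. A single slide may be long, but there are only $O(v)$ orbits of short chains, and each has to be treated only once.

\begin{lem}\label{lem:two}
If $q=2$, there is a contraction computed by a sparse recursion.
\end{lem}

\begin{proof}
Use chambers in \eqref{eq:f}, and orient all $n$-simplices coherently. Let $A$ be a large constant, to be fixed below.

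\emph{Degree zero.} Let $e$ be an $n$-simplex of $S$, let $x$ be an interior point of $e$, and let $\fp$ realize $f(x)$. Along the ray $\exp(tH_\fp(x))x$, the function $\log\|w_\fp\|$ decreases at rate at least $c$. Follow a segment of bounded length of this ray by a sequence of adjacent $n$-simplices. This gives a chain $g_e\in D_1(S)$ with
$$\delta g_e=e-e^-,\qquad f(e^-)\le f(e)-A,$$
where $e^-$ is an $n$-simplex. The chain $g_e$ stays at bounded distance from $e$, and it has bounded norm if $e$ is near $M$. If $e\not\subset M$, the ray avoids $M$, by Lemma \ref{lem:short}(3) and \eqref{eq:contract}. In that case we choose $g_e$ with $g_e|_M=0$. All choices are made equivariantly.

For $e\subset M$ define $h(e)=g_e|_M+h(e^-|_M)$. This is a sparse recursion, and $\delta h=1$ on $D_0(M)$. Let $\pi=1-h\delta$ on $D_1(M)$. Then $\pi(g_e|_M)=0$ for every $e$, and $\pi\delta=\delta$ on $D_2(M)$. It remains to solve $\delta h(b)=\pi(b)$ for the $(n-1)$-simplices $b$ of $M$.

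\emph{A list of chains.} Let $R$ and $R'$ be constants, chosen after $A$. Consider the pairs $(z,x)$ where $x$ is a vertex of $M$, and $z\in D_1(M)$ has $|z|\le R$ and is supported within $R$ of $x$. There are boundedly many pairs for each $x$.

We build a list of pairs $(z_i,x_i)$ from distinct orbits, together with chains $c_i$ satisfying $\delta c_i=\pi(z_i)$. A pair $(z,x)$ from a new orbit may be appended if there is $w\in D_2(M)$ with $|w|\le R'$ such that $z-\delta w$ is a sum of at most $R'$ terms $\pm\gamma z_j$ and $\pm g_e|_M$. Here $w$, $\gamma x_j$ and $e$ must lie within $R'$ of $x$. The new chain is then $w+\sum\pm\gamma c_j$. Continue until no pair can be appended. The $c_i$ form a sparse recursion.

Call a chain \emph{listed} if it is zero or has the form $\gamma z_i$. We show, by induction on $f(b)$, that every $(n-1)$-simplex $b$ of $M$ is listed. The corresponding $c_i$ then define $h$ on $D_1(M)$.

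\emph{Sliding.} In $D_*(S)$ write $\delta b=e-e'$. The chain $\zeta_0=b-g_e+g_{e'}$ satisfies $\delta\zeta_0=e^--e'^-$. Choose points $y\in e^-$ and $y'\in e'^-$, and chambers $\fp$ and $\fp'$ realizing $f$ at these points.

Let $\fa\subset\fp\cap\fp'$ be the Lie algebra of a maximal $\Q$-split torus, and choose $o\in S$ with $\fa\subset\fs_o$. The vectors $w_\fp$ and $w_{\fp'}$ are weight vectors for $\fa$. As $\dim\fa=2$, there is a unit vector $Z\in\fa$ on which both weights are non-negative. Along $\exp(tZ)o$ both norms stay bounded, while the norm of some root vector in $\Lambda$ tends to zero. The same holds along the asymptotic rays $y_t$ and $y_t'$ starting at $y$ and $y'$. By convexity, $\|w_\fp\|$ and $\|w_{\fp'}\|$ do not increase along them. Hence
$$f(y_t),\,f(y'_t)\le f(b)-A+C,\qquad d(y_t,y'_t)\le d(y,y'),\qquad u(y_t)\to0,$$
with $C$ independent of $A$.

For $t=0,1,2,\dots$ choose $n$-simplices $e_t\ni y_t$ and $e_t'\ni y_t'$, with $e_0=e^-$ and $e_0'=e'^-$. Lemma \ref{lem:local} provides chains $\zeta_t$ (for $t\ge1$), $a_t$, $a'_t$ and $w_t$ with
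\begin{gather*}
\delta\zeta_t=e_t-e'_t,\qquad\delta a_t=e_t-e_{t+1},\qquad\delta a'_t=e'_t-e'_{t+1},\\
\zeta_t=\zeta_{t+1}+a_t-a'_t+\delta w_t .
\end{gather*}
The chains in the last relation lie at bounded distance from $y_t$, and they have bounded norm whenever one of them meets $M$. These bounds depend on $A$. However, $a_t$ and $a_t'$ lie within a distance independent of $A$ of $y_t$ and $y'_t$, respectively. So we can fix $A$ such that $f(a_t),f(a'_t)<f(b)$ always holds. We then fix $R$ and $R'$ large enough for these relations.

By the induction hypothesis, all simplices in $a_t|_M$ and $a'_t|_M$ are listed. Since $\zeta_t|_M=0$ for large $t$, descending induction shows that every $\zeta_t|_M$ is listed. Therefore so is $b=(\zeta_0+g_e-g_{e'})|_M$.
\end{proof}

\subsection{Buildings of type $A$}
The next argument is a version, on the level of chains, of an idea behind Ash's retract \cite{Ash}: a small number of minimal vectors span a proper subspace.

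\begin{lem}\label{lem:A}
If $\CT$ has type $A_q$ with $q\ge3$ and $\Gamma$ preserves types, there is a contraction computed by a sparse recursion.
\end{lem}

\begin{proof}
The building is the flag complex of a projective space of dimension $q$. Use its points in \eqref{eq:f}, and let $\ell(x)$ be a point realizing $f(x)$. The join of at most $q$ points is a proper subspace. Writing $\ell_i=\ell(x_i)$, define
$$\phi(x_0,\dots,x_k)=\sum_\nu\operatorname{sgn}(\nu)\,[\ell_{\nu(0)},\ \ell_{\nu(0)}\vee\ell_{\nu(1)},\ \dots,\ \ell_{\nu(0)}\vee\dots\vee\ell_{\nu(k)}].$$
The sum is over all permutations $\nu$, and degenerate flags count as zero. This is a chain map. It is admissible by Lemma \ref{lem:short}(3), because a unipotent group that fixes some points also fixes their joins.

Each simplex in this sum has some $\ell=\ell_i$ as a vertex. If $\fp$ is any vertex of that simplex, the eigenvalues of $H_\fp(x)$ on $\fn_\ell$ are non-negative. They are at least $c$ on $\fn_\ell\cap\fn_\fp$, which contains the highest rational root space. So $w_\ell$ is an eigenvector of $H_\fp(x)$ with eigenvalue at least $c$. By \eqref{eq:norm}, the maps of Lemma \ref{lem:cone} satisfy
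$$f(Hz)\le f(z)+C,\qquad f(Ez)\le f(z)+C-cT .$$

We make these maps equivariant by induction on the degree. For one simplex $e$ in each orbit put
$$z=e-H'\delta e,\qquad H'e=Hz,\qquad E'e=z-\delta Hz,$$
and extend $\Z\Gamma$-linearly. Then $\delta H'+H'\delta=1-E'$, and $E'$ commutes with $\delta$. Moreover $\delta z=E'\delta e$, so $E'e=Ez+HE'\delta e$. By induction, $H'$ and $E'$ satisfy the same two estimates, with a larger $C$ that is independent of $T$.

Fix a bounded $T$ such that $f(E'e)<f(e)$ for all $e$. Then $E'$ is nilpotent, and $h=H'(1-E')^{-1}$ is a contraction. It is computed by the sparse recursion $h(e)=H'e+h(E'e)$.
\end{proof}

\section{Heights of parabolic subalgebras}\label{sec:heights}

In this section $q\ge2$ and $V=2+v$. We call a lattice in a Euclidean space \emph{moderate} if its vectors of norm at most $V^C$ span the space. We use Minkowski's theorems and the transference theorem for dual lattices \cite{Cassels} without further comment. The first step is to obtain polynomial bounds from a spectral gap; compare \cite{LM}.

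\begin{lem}\label{lem:diam}
The image of $M$ in $\Gamma\bs S$ has diameter at most $C\log V$. For $x\in M$, the lattice $\Lambda$ is moderate for $\|\cdot\|_x$.
\end{lem}

\begin{proof}
All simple factors of $G$ have real rank at least two, so $G$ has property (T) \cite{BHV}. Apply this to indicator functions on $\Gamma\bs G$. If a subset of $\Gamma\bs S$ has volume at most $v/2$, passing to its $C$-neighbourhood multiplies its volume by at least $1+c$. Unit balls centred in $M$ have images of volume at least $c$. The diameter bound follows.

Since $M$ is connected, $\Gamma$ is generated by the elements moving $x$ by at most $C\log V$. These have operator norm at most $V^C$. As $u=\eps$ somewhere on $M$, there is a non-zero $X\in\Lambda$ with $\|X\|_x\le V^C$. By Borel's density theorem the span of $\Gamma X$ is a rational ideal, so it is $\fg$. The images of $X$ under words of length at most $m$ in the generators already span.
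\end{proof}

In particular, the determinant of $B$ on $\Lambda$ is a non-zero integer of absolute value at most $V^C$.

\begin{lem}\label{lem:chamber}
For every $x\in M$ there is a chamber $\fp$ of $\CT$ with $\|w_\fp\|_x\le V^C$.
\end{lem}

\begin{proof}
Fix a chamber $\fp$ and a maximal $\Q$-split torus in it, with Lie algebra $\fa$ and simple roots $\alpha_1,\dots,\alpha_q$. Grade $\fg=\bigoplus\fg_j$ by the height of roots, and put
$$\Lambda_j=(\Lambda\cap\fg_{\ge j})/(\Lambda\cap\fg_{>j}).$$
Each $y\in S$ gives quotient norms on the $\Lambda_j$. After a conjugation by $\exp\fn_\fp$ the grading is orthogonal at $y$. So the associated graded algebra is isometrically isomorphic to $\fg$, compatibly with brackets and with $B$. The form $B$ pairs $\Lambda_j$ with $\Lambda_{-j}$ integrally. The determinants of these pairings multiply, up to sign, to that of $B$ on $\Lambda$. So each has absolute value at most $V^C$.

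The algebra $\fg_0$ has no non-zero rational nilpotent element. As $\Lambda_0$ preserves $\bigoplus\Lambda_j$, its non-zero vectors have norm greater than $\eps$. Its covolume is at most $V^C$. Hence $\Lambda_0$ is moderate for every $y$.

We have $\fg_1=\bigoplus\fg_{\alpha_i}$. Each $\fg_{\alpha_i}$ is irreducible over $\Q$ as a $\fg_0$-module. Indeed, its complex constituents are pairwise non-isomorphic and correspond to the absolute simple roots restricting to $\alpha_i$, which form one Galois orbit. Filter $\Lambda_1$ by the subspaces $\fg_{\alpha_1}\oplus\dots\oplus\fg_{\alpha_i}$. Moving $y$ by $\exp\fa$ rescales the $q$ successive quotients independently. Choose $y$ so that the shortest non-zero vector of each quotient has norm one.

Applying at most $m$ brackets with short spanning vectors of $\Lambda_0$ to these shortest vectors shows that each quotient is moderate. So $\Lambda_1$ is moderate. Also, $\Lambda_1$ has no non-zero vector of norm less than one, so its dual is moderate. The lattice $\Lambda_{-1}$ has index at most $V^C$ in this dual, and so it is moderate too. Since $\fg_1$ generates $\fg_{>0}$ and $\fg_{-1}$ generates $\fg_{<0}$, every $\Lambda_j$ is moderate.

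It follows that $\Lambda\cap\fn_\fp$ and $\Lambda$ are moderate at $y$. The first statement gives $\|w_\fp\|_y\le V^C$. The second gives $u(y)\ge V^{-C}$, because $B$ is integral and non-degenerate on $\Lambda$. By \eqref{eq:rho} and Lemma \ref{lem:diam}, some $\gamma y$ lies within $C\log V$ of $x$. Then $\gamma\fp$ is the required chamber.
\end{proof}

\begin{lem}\label{lem:hull}
Let $x\in M$ and $W\ge V$. Let $\fp,\fp'$ be simplices of $\CT$ with $\|w_\fp\|_x,\|w_{\fp'}\|_x\le W$. Then $\|w_\fr\|_x\le W^C$ for every proper rational parabolic subalgebra $\fr\supset\fp\cap\fp'$.
\end{lem}

\begin{proof}
Choose a basis $X_1,\dots,X_m$ of $\fg$ consisting of vectors of $\Lambda$ of norm at most $V^C$. The coordinates of $X\in\Lambda$ are determined by the integers $B(X,X_i)$ and $B(X_i,X_j)$. If $\|X\|_x\le W^C$, they are therefore rational numbers of height at most $W^C$, where the height is the larger of the absolute values of numerator and denominator. As $u(x)\ge\eps$, the spaces $\fn_\fp$ and $\fn_{\fp'}$ are spanned by vectors of $\Lambda$ of norm at most $CW$. So the structure constants of $\fg$ and the Pl\"ucker coordinates of $\fn_\fp$ and $\fn_{\fp'}$ have height at most $W^C$. We regard all these numbers as parameters.

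The intersection $\fp\cap\fp'$ contains a Cartan subalgebra, so it lies in only finitely many complex parabolic subalgebras. The ratios of Pl\"ucker coordinates of their nilradicals form a finite subset of $\mathbb C$. This set is defined from the parameters by a first-order formula that depends only on the dimensions involved. Eliminate quantifiers in this formula. Since the set is finite, each of its elements is a root of one of a fixed finite list of integer polynomials that does not vanish identically when the parameters are substituted.

A rational root of such a polynomial has height at most $W^C$. Hence the line of $w_\fr$ contains a non-zero integral combination of wedge products of the $X_i$ with coefficients at most $W^C$. This combination is an integer multiple of $w_\fr$.
\end{proof}

We now follow the proof of the Solomon--Tits theorem while keeping track of heights. Coning inside apartments is used in a similar way in \cite{LMM} to prove coboundary expansion for finite buildings.

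\begin{prop}\label{prop:iso}
Every cycle $z\in D_k(M)$ with $k<q$ equals $\delta w$ for some $w\in D_{k+1}(M)$ with $|w|\le C(\log V)^{k+1}|z|$.
\end{prop}

\begin{proof}
Let $\fp$ be a chamber, and let $\fp'$ be a simplex of dimension at most $q-2$. We allow the empty simplex $\fp'=\fg$. The proper rational parabolic subalgebras containing $\fp\cap\fp'$ form a subcomplex $\CT(\fp,\fp')$. In an apartment containing $\fp$ and $\fp'$, it is the intersection of the half-apartments that contain both. There is at least one such half-apartment, because $\fp'$ is not a chamber. So $\CT(\fp,\fp')$ is contractible and has bounded size. It shrinks when $\fp'$ is replaced by a face.

The acyclic carrier lemma now gives an operator $K_\fp$ on the augmented chains of $\CT$ of dimension at most $q-2$, with $\partial K_\fp+K_\fp\partial=1$. The chain $K_\fp\fp'$ lies in $\CT(\fp,\fp')$ and has bounded norm.

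For $x\in S$ let $\fp(x)$ be a chamber minimizing $\|w_\fp\|_x$. Define $\phi(x)=K_{\fp(x)}(\emptyset)$, and inductively
$$\phi(\sigma)=K_{\fp(x_0)}\,\phi(\partial\sigma)\qquad\text{for }\sigma=(x_0,\dots,x_k),\ 0<k<q.$$
Every parabolic subalgebra occurring in $\phi(\sigma)$ contains $\bigcap_i\fp(x_i)$. So $\phi$ is admissible, by Lemma \ref{lem:short}(3).

Suppose that $x$ and the entries of $\sigma$ are within $R_0$ of a simplex $e$ of $M$. By Lemma \ref{lem:chamber} and at most $q$ applications of Lemma \ref{lem:hull}, every vertex $\fr$ of a simplex in $\phi(\sigma)$ has $\|w_\fr\|_x\le V^C$. So $\Lambda\cap\fn_\fr$ contains a non-zero vector of norm at most $V^C$ at $x$. By \eqref{eq:contract}, we have $u\le V^Ce^{-cT}$ on $\Top_T(e)$.

We can therefore choose $T\le C\log V$ such that the $R_0$-neighbourhood of $\Top_T(e)$ misses $M$ for every $e$. Then $E=0$ in Lemma \ref{lem:cone}, and we take $w=Hz$.
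\end{proof}

\begin{lem}\label{lem:general}
There is a contraction computed by a recursion of length at most $Cv(\log V)^{q(q+1)/2}$.
\end{lem}

\begin{proof}
We define $h$ by induction on the degree $k$. For one simplex $e\in D_k(M)$ in each orbit, the chain $z=e-h\delta e$ is a cycle. Let $h(e)$ be a chain of least norm with $\delta h(e)=z$, and extend equivariantly. By Proposition \ref{prop:iso},
$$|h(e)|\le C(\log V)^{(k+1)(k+2)/2}.$$

Split $h(e)$ according to the connected components of its support. Two codimension-one faces of a simplex of dimension at least two always meet. So the coboundaries of distinct pieces have no simplex in common. None of these coboundaries is zero, by minimality. Hence each component meets the support of $z$.

Define $\Omega(e)$ inductively as the union of $e$, the support of $h(e)$, and the sets $\Omega(e')$ for $e'$ occurring in $\delta e$. By the previous paragraph it is a connected subcomplex of $M$, and it has at most $C(\log V)^{q(q+1)/2}$ simplices. Take an edge path of comparable length in $\Omega(e)$ which visits all its vertices and ends in $e$. Add the terms of $h(e)$ one at a time along this path. This is a recursion ending with $h(e)$. Concatenate these recursions over the at most $Cv$ orbits.
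\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of the Main Theorem]
No model has dimension less than $\vcd(\Gamma)=d=n-q$. By Proposition \ref{prop:tri}, $M$ is a simplicial model of bounded degree with at most $Cv$ orbits of simplices.
\begin{itemize}
\item If $q=1$, the subcomplex given by Lemma \ref{lem:one} satisfies both (1) and (2).
\item If $q\ge2$, Lemma \ref{lem:general} and Proposition \ref{prop:model} give (1).
\item If $q=2$, Lemma \ref{lem:two} and Proposition \ref{prop:model} give (2).
\item If $q\ge3$, the building has type $A_q$ and $\Gamma$ preserves types, then Lemma \ref{lem:A} and Proposition \ref{prop:model} give (2).\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A torsion-free $\Gamma$ acts freely on the model given by the Main Theorem. The quotient of its second barycentric subdivision is a simplicial complex and a $K(\Gamma,1)$, so it is homotopy equivalent to $\Gamma\bs S$. Subdivision multiplies the number of simplices by a bounded factor, and it keeps bounded degrees bounded.
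\end{proof}

\end{document}
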